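# Exact finite-length statistics of the wave function for the one-dimensional Schrödinger equation with Cauchy and other Lévy disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solution $\psi(x)$ of the initial-value problem for the Schrödinger equation with a Lévy noise potential. For every such noise, we express the joint law of $|\psi(x)|$ and of the number of nodes, at finite $x$, through one Weyl–Titchmarsh coefficient. For Cauchy disorder the result involves only Gamma functions, at every energy and disorder strength. The secular equation of Comtet, Texier and Tourigny for the generalized Lyapunov exponent $\Lambda(q)$ is the equation for the poles of this solution. We prove that its largest real root is the growth rate of the moments, and we find the prefactor. We show that $\Lambda(q)\simeq\sqrt{2c/[\pi(1-q)]}$ as $q\to1^-$ at every energy, where $c$ is the disorder strength. We also obtain the distribution of each energy level and the tail of the conductance distribution of a finite sample. Finally, we solve a model with a finite density of impurities.

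## I. INTRODUCTION

Much of what is known exactly about localization comes from the one-dimensional equation $-\psi''+V\psi=E\psi$ with a random potential. To place the present work, we sort the available results by how much they say about $\psi$.

- *Mean growth and density of states.* When $V$ is the derivative of a Lévy process, these quantities follow from a second-order differential equation in Fourier space [1–3]. For Cauchy disorder, averaging an analytic function of the potential amounts to giving the energy an imaginary part [4,5].

- *Low cumulants.* The variance of $\ln|\psi|$ and a few higher cumulants were studied for the Lloyd model in Refs. [6,7]. The variance for a general Lévy noise is given in Ref. [8].

- *The generalized Lyapunov exponent (GLE).* The rate $\Lambda(q)=\lim_{x\to\infty}x^{-1}\ln\langle|\psi(x)|^q\rangle$ generates all the cumulants. It was formulated as an eigenvalue in Refs. [8–10], and its weak-disorder form was found in Ref. [11]. Recent work treats matrix-valued Gaussian noise [12,13].

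- *Finite samples.* Here the classical results assume weak disorder [14]. Individual energy levels have been studied through the distances between nodes [15,16].

The closest work is that of Comtet, Texier and Tourigny [17]. For Cauchy noise they derived an explicit secular equation for $\Lambda(q)$ at arbitrary energy and disorder. It describes only the exponential rate in a long sample. Its derivation relies on a choice of function space and on a spectral gap, which they checked in special cases. They left open the behaviour of $\Lambda(q)$ as $q\to1$ at zero energy, and asked for other solvable models.

Our aim is to compute the moments themselves, at every length. The obstacle is that $|\psi|^q$ is not analytic in the potential. The analytic quantity is $|\psi|^qe^{\pm i\pi qN}$, where $N$ counts the nodes (for the related sign factor at integer $q$, see [13]). We show that these two "twisted" moments determine all the others, because the wave function starts afresh at each node.

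### A. The model

Let $V=W'$, where $W$ is a real Lévy process with

$$\langle e^{-isW(x)}\rangle=e^{-x\mathcal L(s)} .$$

The exponent $\mathcal L$ is continuous, $\operatorname{Re}\mathcal L\ge0$, and $|\mathcal L(s)|\le C(1+s^2)$. Cauchy disorder is the case $\mathcal L(s)=c|s|$ with $c>0$. For it we write

$$k_c^2=E+ic=|k_c|^2e^{i\theta_c},\qquad 0<\theta_c<\pi,\qquad \operatorname{Re}k_c>0 .$$

The Schrödinger equation is understood sample by sample, as the linear system

$$\psi'=W\psi+u,\qquad u'=-(E+W^2)\psi-Wu .$$

Throughout, $\psi$ and $\chi$ are the solutions with $\psi(0)=\chi'(0)=0$ and $\psi'(0)=\chi(0)=1$, so that $\chi\psi'-\chi'\psi=1$. Let $N(x)$ be the number of zeros of $\psi$ in $]0,x]$. By Sturm's theorem, it is also the number of Dirichlet levels on $[0,x]$ not exceeding $E$. We study

$$Z_y(q,\Lambda)=\int_0^\infty dx\,e^{-\Lambda x}\,\big\langle y^{N(x)}\,|\psi(x)|^q\big\rangle,\qquad |y|\le1. \tag{1}$$

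By uniqueness of Laplace and Mellin transforms, its values for $q$ in an interval determine the joint law of $|\psi(x)|$ and $N(x)$.

### B. Main results

For **every Lévy noise**, every real $E$, $-1<q<0$ and $\Lambda>0$, we prove

$$\boxed{\,Z_y=\frac{2\pi/\Gamma(q+2)}{\big(ye^{-i\pi q/2}-e^{i\pi q/2}\big)\,\Omega_++\big(ye^{i\pi q/2}-e^{-i\pi q/2}\big)\,\Omega_-}\,} \tag{2}$$

Here $\Omega_+$ is the Weyl–Titchmarsh coefficient of Eq. (9) below, and $\Omega_-=\Omega_+^*$.

For **Cauchy disorder**, Eq. (2) becomes explicit and extends to $-1<q<1$. In particular, for $\Lambda>\Lambda(q)$,

$$\int_0^\infty dx\,e^{-\Lambda x}\langle|\psi(x)|^q\rangle=\frac{\Gamma(1+q)\cos(\pi q/2)}{\operatorname{Im}R_+},
\qquad
R_+=(2k_c)^{q+1}\frac{\Gamma\big(1+\frac q2+\frac{i\Lambda}{2k_c}\big)}{\Gamma\big(-\frac q2+\frac{i\Lambda}{2k_c}\big)}. \tag{3}$$

The secular equation of Ref. [17] is $\operatorname{Im}R_+=0$. We draw the following consequences, valid for all $E$ and $c>0$.

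(i) For $-1<q<1$, the GLE exists and is the largest real root of $\operatorname{Im}R_+=0$. Moreover, for some $\delta>0$,

$$\langle|\psi(x)|^q\rangle=\frac{\Gamma(1+q)\cos(\pi q/2)}{\partial_\Lambda\operatorname{Im}R_+\big|_{\Lambda(q)}}\;e^{\Lambda(q)x}\big[1+O(e^{-\delta x})\big],\qquad x\to\infty. \tag{4}$$

(ii) As $q\to1^-$,

$$\Lambda(q)^2=\frac{2c}{\pi(1-q)}-E-\frac{11c}{3\pi}+O(1-q). \tag{5}$$

(iii) The law of each energy level of a finite sample is given by Eqs. (20) and (21).

(iv) For a sample of fixed length $L$ between clean leads, with $E>0$, the conductance $g$ satisfies

$$\mathrm{Proba}\{g<\eta\}=\sqrt\eta\,\exp\Big\{[3+o(1)]\Big(\frac{cL^2}{4\pi}\ln\frac1\eta\Big)^{1/3}\Big\},\qquad\eta\to0. \tag{6}$$

Finally, Eq. (2) can be evaluated for a Frisch–Lloyd model with a **finite density of impurities**, which gives a new explicit secular equation.

### C. Outline

Section II shows that $1/Z_y$ is an affine function of $y$. Section III computes it at two points and proves Eq. (2). Section IV treats Cauchy disorder, and Section V its tails. The impurity model is solved in Section VI. Two estimates are deferred to the appendices.

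## II. THE NODES AS A RENEWAL PROCESS

### A. Restarting at a node

Let $\tau>0$ be the first node of $\psi$, with $\tau=\infty$ if there is none. At a node the derivative is continuous and non-zero. By linearity and the strong Markov property of $W$,

$$\psi(\tau+x)=\psi'(\tau)\,\tilde\psi(x),$$

where $\tilde\psi$ is a copy of $\psi$ independent of the potential on $[0,\tau]$. The distances between nodes are therefore independent and identically distributed, a fact used in Refs. [15,16]. Elementary renewal theory gives $\langle N(x)\rangle=O(1+x)$.

We keep track of the amplitude as well. For real $q$ and $\Lambda$, set

$$A=\Big\langle\int_0^\tau dx\,e^{-\Lambda x}|\psi(x)|^q\Big\rangle,\qquad
B=\big\langle e^{-\Lambda\tau}|\psi'(\tau)|^q\,;\,\tau<\infty\big\rangle .$$

Splitting the integral (1) at $\tau$ gives $Z_y=A+yBZ_y$. Whenever $Z_1<\infty$, it follows that $0<A<\infty$, that $B<1$, and that

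$$\frac1{Z_y}=\frac{1-yB}{A},\qquad |y|\le1. \tag{7}$$

### B. Convergence for negative $q$

We now show that $Z_1<\infty$ for $-1<q<0$ and $\Lambda>0$, with no assumption on the noise.

Write $\chi+i\psi=re^{i\vartheta}$ with $\vartheta(0)=0$. The Wronskian gives $\vartheta'=r^{-2}$, and $\vartheta\le\pi(N+1)$. For $0<\beta<\pi$, consider the solution

$$\psi_\beta=\psi\cos\beta-\chi\sin\beta=r\sin(\vartheta-\beta).$$

With $C_q=\int_0^\pi(\sin\beta)^q\,d\beta<\infty$, we have

$$\int_0^\pi d\beta\,|\psi_\beta(x)|^q=C_q\,r^q\le C_q\,(1+\vartheta').$$

Since $\langle\vartheta(x)\rangle=O(1+x)$, we deduce

$$\int_0^\pi d\beta\int_0^\infty dx\,e^{-\Lambda x}\langle|\psi_\beta(x)|^q\rangle<\infty. \tag{8}$$

Now restart $\psi_\beta$ at its first node $\tau_\beta$. The left-hand side of (8) is then at least

$$Z_1\int_0^\pi d\beta\,\big\langle e^{-\Lambda\tau_\beta}|\psi_\beta'(\tau_\beta)|^q\,;\,\tau_\beta<\infty\big\rangle .$$

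The factor multiplying $Z_1$ is strictly positive, because $\tau_\beta<\infty$ whenever $\beta<\vartheta(\infty)$. Hence $Z_1$ is finite.

## III. THE TWISTED MOMENTS AND THE EXACT TRANSFORM

Throughout this section, $-1<q<0$ and $\Lambda>0$.

### A. The Weyl–Titchmarsh coefficient

Consider the equation introduced in Ref. [8] and used in Ref. [17], written as

$$\big(s^{-q}\phi'\big)'=s^{-q}\Big[E+i\,\frac{\Lambda+\mathcal L(s)}{s}\Big]\phi,\qquad s>0. \tag{9}$$

Both $s^q$ and $s^{-q-1}$ are integrable at the origin. A solution is therefore fixed by the values of $\phi$ and $s^{-q}\phi'$ at $s=0$. Let $f_1$ and $f_2$ have the initial values $(1,0)$ and $(0,q+1)$, so that $f_2\simeq s^{q+1}$. We look for $\Omega_+$ such that

$$\phi=f_1+\Omega_+f_2\qquad\text{satisfies}\qquad\int_0^\infty ds\,s^{-q-1}|\phi|^2<\infty. \tag{10}$$

Existence follows from Weyl's argument, as adapted to complex potentials by Sims [18]. Every solution of (9) obeys

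$$\operatorname{Im}\big[s^{-q}\phi^*\phi'\big]_0^\ell=\int_0^\ell ds\,s^{-q-1}(\Lambda+\operatorname{Re}\mathcal L)\,|\phi|^2 .$$

Applied to $f_2$, this shows that $f_2(\ell)\ne0$. We can thus choose $\Omega_\ell$ so that $f_1+\Omega_\ell f_2$ vanishes at $\ell$, and then

$$\Lambda\int_0^\ell ds\,s^{-q-1}|f_1+\Omega_\ell f_2|^2\le-(q+1)\operatorname{Im}\Omega_\ell .$$

For $\ell\ge1$, the left-hand side exceeds $C_1|\Omega_\ell|^2-C_2$ with fixed $C_1>0$ and $C_2$. So $\Omega_\ell$ stays bounded as $\ell\to\infty$. By Fatou's lemma, any limit point satisfies (10). Uniqueness will follow from Eq. (13).

We also note that $\phi$ and $\phi'$ grow at most polynomially at infinity. This follows by integrating (9) and using (10) with the Cauchy–Schwarz inequality.

### B. A martingale

For $T>0$, introduce the complex solution $\psi_T=\psi+i\chi/T$. It never vanishes. Its Riccati variable $z=\psi_T'/\psi_T$ satisfies

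$$dz=dW-(E+z^2)\,dx,\qquad z(0)=-iT,\qquad \operatorname{Im}z=-\frac1{T|\psi_T|^2}. \tag{11}$$

Define $\psi_T^q$ by continuity in $x$, starting from $\arg\psi_T(0)=\pi/2$. The argument decreases strictly, and it crosses $\pi/2$ modulo $\pi$ exactly at the zeros of $\psi$. Consequently $|\psi_T^q|\le|\psi|^q$, and wherever $\psi(x)\neq0$,

$$\psi_T(x)^q\to e^{-i\pi qN(x)}|\psi(x)|^q\qquad\text{as }T\to\infty .$$

In the lower half-plane, define the analytic function

$$h(z)=\int_0^\infty ds\,e^{-isz}\,s^{-q-1}\phi(s).$$

The Cauchy–Schwarz inequality and (10) give $|h(z)|\le C|\operatorname{Im}z|^{q/2}$. By (11), **the product $\psi_T^q\,h(z)$ is bounded** by the non-random constant $CT^{-q/2}$.

Let $\mathcal A$ be the generator of $W$, acting on $\operatorname{Re}z$. Put $e_z(s)=e^{-isz}$, so that $\mathcal Ae_z=-\mathcal L(s)e_z$ and $ze_z=i\partial_se_z$. With primes under the integral denoting derivatives in $s$, Eq. (9) gives

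$$\begin{aligned}
\big[qz-(E+z^2)\partial_z+\mathcal A-\Lambda\big]h
&=i\int_0^\infty ds\,\Big[e_z\,(s^{-q}\phi')'-\phi\,(s^{-q}e_z')'\Big]\\
&=i\Big[s^{-q}(e_z\phi'-\phi\,e_z')\Big]_0^\infty=-i(q+1)\,\Omega_+ .
\end{aligned} \tag{12}$$

The exponential decay of $e_z$ justifies the exchange of operations and removes the boundary term at infinity. By Itô's formula [19],

$$X(x)=e^{-\Lambda x}\psi_T^q\,h(z)+i(q+1)\,\Omega_+\int_0^xdt\,e^{-\Lambda t}\,\psi_T(t)^q$$

is a local martingale. Its first term is bounded. Its second term is dominated by a multiple of $\int_0^\infty e^{-\Lambda t}|\psi|^q\,dt$, which has finite mean by Section II B. Hence $\langle X(\infty)\rangle=X(0)$, that is,

$$i(q+1)\,\Omega_+\int_0^\infty dx\,e^{-\Lambda x}\langle\psi_T(x)^q\rangle=e^{i\pi q/2}\int_0^\infty dt\,e^{-t}\,t^{-q-1}\phi(t/T).$$

Let $T\to\infty$. By dominated convergence on both sides, the last integral tends to $\Gamma(-q)$, and

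$$Z_{y=e^{-i\pi q}}=\frac{i\,e^{i\pi q/2}\,\Gamma(-q-1)}{\Omega_+}. \tag{13}$$

### C. Interpolation in $y$

The complex conjugate of (13) gives $Z_y$ at $y=e^{i\pi q}$. The two points $e^{\pm i\pi q}$ are distinct, and $1/Z_y$ is affine by (7). Therefore

$$\frac1{Z_y}=\frac{1}{2i\sin\pi q}\left[\frac{e^{i\pi q}-y}{Z_{e^{-i\pi q}}}+\frac{y-e^{-i\pi q}}{Z_{e^{i\pi q}}}\right].$$

Inserting (13) and using $\Gamma(-q-1)\Gamma(q+2)=\pi/\sin\pi q$ proves Eq. (2).

We end the section with three remarks.

- At $y=1$ we obtain
$$Z_1=\frac{i\pi}{\Gamma(q+2)\sin(\pi q/2)\,(\Omega_+-\Omega_-)} . \tag{14}$$
The secular function $\Omega_+-\Omega_-$ of Refs. [8,17] is thus, up to an explicit factor, the reciprocal of the Laplace transform of the moment. No spectral assumption was needed.

- Comparing (2) with (7) gives
$$B=\frac{e^{-i\pi q/2}\Omega_++e^{i\pi q/2}\Omega_-}{e^{i\pi q/2}\Omega_++e^{-i\pi q/2}\Omega_-}. \tag{15}$$
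This determines the joint law of the distance between two nodes and the amplification between them.

- Suppose that the Lévy measure $\nu$ satisfies $\int_{|v|>1}|v|^p\,\nu(dv)<\infty$ for some $p\in\,]0,1[$. Appendix A then shows that $Z_y$ is analytic for $-1<\operatorname{Re}q<p$ and $\operatorname{Re}\Lambda$ large. If $\Omega_\pm$ are known as meromorphic functions, Eq. (2) extends to that domain by the identity theorem.

## IV. CAUCHY DISORDER

### A. The explicit solution

Take $\mathcal L(s)=c|s|$ and put $w=i\Lambda/(2k_c)$. As in Ref. [17], Eq. (9) reduces to Kummer's equation. The decaying solution is proportional to $e^{-k_cs}\Psi(w-q/2,-q;2k_cs)$, where $\Psi$ is Tricomi's function. The connection formula [20, Eq. 13.2.42] yields

$$\Omega_\pm=\frac{\Gamma(-q-1)}{\Gamma(q+1)}\,R_\pm .$$

Here $R_+$ is defined in (3), and $R_-$ is obtained from it by $i\to-i$ and $k_c\to k_c^*$. Equation (2) becomes

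$$Z_y=\frac{2\,\Gamma(1+q)\sin\pi q}{\big(ye^{-i\pi q/2}-e^{i\pi q/2}\big)R_++\big(ye^{i\pi q/2}-e^{-i\pi q/2}\big)R_-}. \tag{16}$$

The Lévy measure $c\,dv/(\pi v^2)$ satisfies the condition of the last remark for every $p<1$. Hence (16) holds for $-1<\operatorname{Re}q<1$ and $\operatorname{Re}\Lambda$ large, the value at $q=0$ being a limit. Setting $y=1$ gives Eq. (3).

As a check, at $y=e^{-i\pi q}$ Eq. (16) is the Laplace transform of $[\sin(k_cx)/k_c]^q$. This is what Lloyd's substitution $E\to E+ic$ predicts.

We shall need the behaviour at large $\Lambda$. Stirling's series [20, Eq. 5.11.8] gives

$$R_\pm=e^{\pm i\pi(q+1)/2}\Lambda^{q+1}\Big[1+a_q\frac{E\pm ic}{\Lambda^2}+(1-q)\,O(\Lambda^{-4})\Big],\qquad a_q=\frac{q(q+1)(q+2)}6 . \tag{17}$$

This is uniform for $q$ in compact sets and $|\arg\Lambda|\le\pi/2+\theta_c/4$. The remainder carries the factor $1-q$ because it is analytic in $q$ and vanishes identically at $q=1$. It follows that

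$$Z_1=\frac{\Gamma(1+q)\,\Lambda^{1-q}}{\Lambda^2-\mu^2+O(\Lambda^{-2})},\qquad \mu^2=a_q\Big(c\tan\frac{\pi q}2-E\Big). \tag{18}$$

The remainder in (18) is uniform for real $q$ up to $q=1$.

### B. Proof of the secular equation

Fix a real $q\in\,]-1,1[$ with $q\neq0$; the case $q=0$ is trivial. We use Landau's theorem [21, Ch. II, Theorem 5b]: if the Laplace transform of a positive measure has a finite abscissa of convergence, then it is singular at that real point.

Let $\Lambda(q)$ denote, for the moment, the abscissa of convergence of $Z_1$. By (16), $Z_1$, $A$ and $B$ continue meromorphically to all $\Lambda$. The zeros of $R_+$ lie at $\Lambda=-ik_c(q-2n)$ and its poles at $\Lambda=ik_c(q+2+2n)$, with $n=0,1,\dots$. None of these points is real.

*The abscissa is the largest real root.* The transform $Z_{e^{-i\pi q}}\propto1/R_+$ has poles, and it converges wherever $Z_1$ does. So $\Lambda(q)>-\infty$. By Landau's theorem, $\Lambda(q)$ is the largest real pole of $Z_1$, that is, the largest real zero of $\operatorname{Im}R_+$.

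*The pole is simple.* Since $B<1$ for $\Lambda>\Lambda(q)$, the meromorphic function $B$ is regular at $\Lambda(q)$. If $A$ had a pole there, then $R_+\propto(1-e^{-i\pi q}B)/A$ would have a real zero, which is impossible. By Landau's theorem again, the integrals defining $A$ and $B$ both converge slightly to the left of $\Lambda(q)$. At $\Lambda(q)$ we therefore have $A>0$, $B=1$ and $\partial_\Lambda B<0$.

*The pole is isolated.* Suppose that $B=1$ at $\Lambda(q)+it$ for some real $t\ne0$. Then $t\tau\in2\pi\mathbb Z$ almost surely on $\{\tau<\infty\}$, so $B=1$ at $\Lambda(q)+int$ for every integer $n$. This contradicts (15) and (17), which give $B\to0$ along vertical lines. Moreover, (18) shows that $Z_1$ has finitely many poles in any right half-plane. Hence, for some $\delta>0$, the only pole with $\operatorname{Re}\Lambda\ge\Lambda(q)-\delta$ is $\Lambda(q)$.

*Inversion.* Choose $\Lambda_1<\Lambda(q)-\delta$. Subtract from $Z_1$ the transform $\Gamma(1+q)(\Lambda-\Lambda_1)^{-q-1}$ of $x^qe^{\Lambda_1x}$. By (18), the difference is $O(|\Lambda|^{-q-2})$, which is integrable on vertical lines. Thus $\langle|\psi(x)|^q\rangle$ agrees almost everywhere with a continuous function of $x>0$. Shifting the contour past $\Lambda(q)$ shows that this function has the form (4).

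The agreement holds in fact for every $x>0$. By Fatou's lemma, the moment is everywhere bounded by that continuous function. Applying this bound with a slightly larger $|q|$ makes $|\psi(x)|^q$ locally uniformly integrable, so the moment is itself continuous. This proves (i).

We add a remark on the interval $]-3,1[$ considered in Ref. [17]. For $q\le-1$ the transform $Z_1$ diverges, but $B$ keeps a meaning.

Write (15) with $R_\pm$ in place of $\Omega_\pm$. Its numerator and denominator both vanish at $q=0,-1,-2$. By (17), the denominator divided by $\Lambda^{q+1}\sin\pi q$ tends to $-2$ as $\Lambda\to+\infty$, uniformly on compact subsets of $-3<\operatorname{Re}q<1$. Landau's theorem, now in the variable $q$, extends (15) to $]-3,1[$ for large $\Lambda$.

The identity $R_\pm(-2-q)=1/R_\pm(q)$ then shows that $B$ is invariant under $q\to-2-q$. So for $-3<q<-1$ the root of $B=1$ is $\Lambda(-2-q)$. This root is the growth rate of the amplitudes at the nodes $x_n$, since $\langle\sum_ne^{-\Lambda x_n}|\psi'(x_n)|^q\rangle=\sum_{n\geq1}B^n$.

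### C. The limit $q\to1^-$

Put $q=1-\varepsilon$. Then $a_q=1-\frac{11}6\varepsilon+O(\varepsilon^2)$ and $\tan(\pi q/2)=2/(\pi\varepsilon)+O(\varepsilon)$, so

$$\mu^2=\frac{2c}{\pi\varepsilon}-E-\frac{11c}{3\pi}+O(\varepsilon).$$

On the line $\operatorname{Re}\Lambda=\mu/2$ we have $|\Lambda^2-\mu^2|\ge|\Lambda|^2$. By Rouché's theorem, for small $\varepsilon$ the denominator of (18) has exactly one zero to the right of this line. That zero is $\Lambda(q)$, and $\Lambda(q)^2=\mu^2+O(\mu^{-2})$. This proves Eq. (5).

The residue at this pole is asymptotic to $1/(2\mu)$. At $x=L$, the inversion integral along $\operatorname{Re}\Lambda=\mu/2$ is $O(e^{\mu L/2})$. Hence, at fixed $L$,

$$\langle|\psi(L)|^{1-\varepsilon}\rangle=[1+o(1)]\sqrt{\frac{\pi\varepsilon}{8c}}\;\exp\Big(L\sqrt{\frac{2c}{\pi\varepsilon}}\Big),\qquad\varepsilon\to0^+. \tag{19}$$

Ref. [17] reported the numerical fit $\Lambda(q)\simeq0.8\sqrt{c/(1-q)}$ at $E=0$. Equation (5) proves this form and identifies the constant as $\sqrt{2/\pi}$. It also shows that the nature of the singularity does not depend on the energy. The simple pole found there at high energy belongs to the opposite order of limits, in which $E/c\to\infty$ is taken first.

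### D. Distribution of the energy levels

For small $q$,

$$R_+=i\Lambda\Big\{1+q\Big[\ln2k_c+\frac{\Gamma'(w)}{\Gamma(w)}+\frac1{2w}\Big]+O(q^2)\Big\}.$$

Letting $q\to0$ in (15) gives the law of the distance between nodes:

$$\langle e^{-\Lambda\tau}\rangle=\frac{U}{1+U},\qquad
U=\frac{\theta_c}{2\pi}-\frac12+\frac1\pi\operatorname{Im}\Big[\frac{\Gamma'(w)}{\Gamma(w)}+\frac1{2w}\Big]. \tag{20}$$

Let $E_1(L)<E_2(L)<\cdots$ be the Dirichlet levels on $[0,L]$. The event $E_n(L)\le E$ occurs exactly when the sum of the first $n$ nodal distances is at most $L$. Therefore

$$\int_0^\infty dL\,e^{-\Lambda L}\,\mathrm{Proba}\{E_n(L)\le E\}=\frac1\Lambda\Big(\frac U{1+U}\Big)^n. \tag{21}$$

For small $\Lambda$ we have $U=\operatorname{Re}k_c/(\pi\Lambda)+\frac12(\theta_c/\pi-1)+O(\Lambda)$. This gives $1/\langle\tau\rangle=\operatorname{Re}k_c/\pi$, the known integrated density of states, and $\mathrm{Var}(\tau)/\langle\tau\rangle^2=\theta_c/\pi$. By renewal theory [22], the latter ratio is also the limit of $\mathrm{Var}\,N(L)/\langle N(L)\rangle$. It decreases from the Poisson value $1$ at $E=-\infty$ to $0$ at $E=+\infty$.

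## V. TAILS OF THE WAVE FUNCTION AND OF THE CONDUCTANCE

We continue with Cauchy disorder. Let $\Pi(L)$ be the transfer matrix acting on $(\psi,\psi')$, so that $|\psi(L)|\le\|\Pi(L)\|$.

Appendix B shows that for each $\delta>0$ there is $b\in\,]0,1[$ such that

$$\mathrm{Proba}\big\{|\mathbf m^{\mathrm T}\Pi(\delta)\,\mathbf n|>bt\big\}\ge b/t \tag{22}$$

for all unit vectors $\mathbf m,\mathbf n$ and all $t\ge1$.

Factor $\Pi(L+2\delta)=\Pi_3\Pi_2\Pi_1$ over independent pieces of lengths $\delta$, $L$ and $\delta$, and condition on $\Pi_2$. Apply (22) to $\Pi_1$, with $t=1$ and with $\mathbf m$ the most expanded direction of $\Pi_2$. Then apply it to $\Pi_3$. The result is

$$\mathrm{Proba}\big\{|\psi(L+2\delta)|>b^2t\,\|\Pi_2\|\;\big|\;\Pi_2\big\}\ge b^2/t,\qquad t\ge1. \tag{23}$$

Taking $t=1$ gives, for $0<q<1$,

$$\langle|\psi(L)|^q\rangle\le\langle\|\Pi(L)\|^q\rangle\le b^{-4}\langle|\psi(L+2\delta)|^q\rangle .$$

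Since $\delta$ is arbitrary, Eq. (19) implies

$$\ln\langle\|\Pi(L)\|^{1-\varepsilon}\rangle=[1+o(1)]\,D\,\varepsilon^{-1/2},\qquad D=L\sqrt{2c/\pi}. \tag{24}$$

Kohlbecker's Tauberian theorem [23, Theorem 4.12.1] states that, for a non-decreasing function $G$ on $[0,\infty[$, the relation $\ln\int e^{-\varepsilon u}dG(u)\sim D\varepsilon^{-1/2}$ as $\varepsilon\to0^+$ is equivalent to $\ln G(u)\sim3(D^2u/4)^{1/3}$ as $u\to\infty$. By (24), it applies to

$$G(u)=\big\langle\|\Pi(L)\|\,;\,\ln\|\Pi(L)\|\le u\big\rangle .$$

For a lower bound on the tail, use (23) with $t=Y/(b^2\|\Pi_2\|)$ on the event $\|\Pi_2\|\le Y$. This gives

$$\mathrm{Proba}\{|\psi(L+2\delta)|>Y\}\ge b^4\,Y^{-1}G(\ln Y).$$

For an upper bound, Markov's inequality gives

$$\mathrm{Proba}\{\|\Pi(L)\|>Y\}\le Y^{\varepsilon-1}\langle\|\Pi(L)\|^{1-\varepsilon}\rangle ,$$

in which we choose $\varepsilon=[D/(2\ln Y)]^{2/3}$. Replace $L$ by $L-2\delta$ in the lower bound and let $\delta\to0$. The two bounds then match:

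$$\mathrm{Proba}\{|\psi(L)|>Y\}=\frac1Y\exp\Big\{[3+o(1)]\Big(\frac{cL^2}{2\pi}\ln Y\Big)^{1/3}\Big\},\qquad Y\to\infty. \tag{25}$$

The same formula holds with $\|\Pi(L)\|$ in place of $|\psi(L)|$.

For $E=k^2>0$, the conductance is $g=4/(2+\operatorname{tr}\tilde\Pi^{\mathrm T}\tilde\Pi)$, where $\tilde\Pi$ is the transfer matrix for $(k\psi,\psi')$. Thus $g\|\Pi(L)\|^2$ lies between two positive constants, and Eq. (6) follows.

The power $\sqrt\eta$ corresponds to the density $g^{-1/2}$ obtained in Refs. [11,17] at weak disorder, from Borland's relation $g\sim|\psi(L)|^{-2}$. Equation (6) needs neither assumption. It also shows that the power law is multiplied by an unbounded factor whose leading form is independent of the energy.

## VI. A SOLVABLE MODEL WITH A FINITE DENSITY OF IMPURITIES

Equation (9) remains solvable on any interval where $\mathcal L$ is affine. Consider the Frisch–Lloyd potential $V=\sum_nv_n\delta(x-x_n)$, with Poisson points of density $\rho$ and independent weights drawn from the Fejér law

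$$p(v)=\frac{1-\cos s_0v}{\pi s_0v^2}.$$

Its characteristic function is $\max(1-|s|/s_0,\,0)$. Therefore

$$\mathcal L(s)=c\,\min(|s|,s_0),\qquad c=\rho/s_0 .$$

Let $E=k^2>0$, and let $\Phi$ be the regular Kummer function. For $s<s_0$, the two fundamental solutions are

$$f_1=e^{-k_cs}\,\Phi\big(w-\tfrac q2,-q;2k_cs\big),\qquad
f_2=s^{q+1}e^{-k_cs}\,\Phi\big(w+1+\tfrac q2,q+2;2k_cs\big).$$

For $s>s_0$, the decaying solution is

$$f_3=e^{-ks}\,\Psi\Big(\frac{i(\Lambda+\rho)}{2k}-\frac q2,-q;2ks\Big).$$

Matching $\phi$ and $\phi'$ at $s_0$ gives

$$\Omega_+=-\left.\frac{f_1f_3'-f_1'f_3}{f_2f_3'-f_2'f_3}\right|_{s=s_0},\qquad
\Omega_-(q,\Lambda)=\Omega_+(q^*,\Lambda^*)^*. \tag{26}$$

These functions are meromorphic in $q$ and $\Lambda$, and the weights have moments of every order below $1$. So Eqs. (2) and (26) solve the model at finite length for $-1<\operatorname{Re}q<1$.

Here the GLE must be defined as the abscissa of convergence of $Z_1$, because samples without impurities make the negative moments infinite at $x=n\pi/k$. The same samples give

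$$\langle|\psi(x)|^q\rangle\ge e^{-\rho x}\,|\sin(kx)/k|^q ,$$

so this abscissa is at least $-\rho$. By (14) and Landau's theorem, for real $q\in\,]-1,1[$ with $q\ne0$, **the GLE is the largest real zero of $\Omega_+-\Omega_-$**, with $\Omega_\pm$ given by (26).

More generally, by Pólya's criterion [22], any continuous even function that vanishes at the origin and is concave and non-decreasing for $s>0$ is a Lévy exponent. If it consists of finitely many linear pieces, $\Omega_+$ is obtained from finitely many matchings of Kummer functions. This provides an infinite family of the solvable models asked for in Ref. [17].

## VII. CONCLUSION

Renewal at the nodes makes $1/Z_y$ affine in $y$, and analyticity fixes its value at two points. Together these facts give the finite-length law of the wave function for any Lévy noise. For Cauchy disorder, the secular equation now appears as the denominator of an exact solution. That solution also contains the prefactors, the level distributions and the far tails.

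Two questions remain open. For a general noise, we have not proved that the first singularity of $Z_1$ is a pole; we did so only for the explicit models. Also, the lattice Lloyd model lacks the translation invariance at the nodes on which Eq. (7) rests, and it is not solved here.

## APPENDIX A: POSITIVE MOMENTS

Assume that $\int_{|v|>1}|v|^p\,\nu(dv)<\infty$ with $0<p<1$, and let $F=(\psi^2+\psi'^2)^{p/2}$. The pair $(\psi,\psi')$ obeys $d\psi=\psi'dx$ and $d\psi'=-E\psi\,dx+\psi\,dW$, and it never reaches the origin.

Applied to $F$, the generator of this process gives a homogeneous function of degree $p$. This function is bounded on the unit circle. Indeed, the compensated jumps with $|v|\le1/2$ contribute $O(v^2)$ by Taylor's formula, and the other jumps contribute $O(1+|v|^p)$. Both are integrable against $\nu$.

Hence $e^{-Cx}F$ is a non-negative local supermartingale for some $C$, and $\langle|\psi(x)|^p\rangle\le e^{Cx}$. For $-1<q_1<0$ and $q_1\le\operatorname{Re}q\le p$, we have $|\psi|^{\operatorname{Re}q}\le|\psi|^{q_1}+|\psi|^p$. Combined with Section II B, this proves the analyticity of $Z_y$ claimed in Section III C.

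## APPENDIX B: PROOF OF EQ. (22)

The jumps of the Cauchy process with $|v|>1$ occur at rate $2c/\pi$, independently of the rest of the process. Their sizes are symmetric, with $\mathrm{Proba}\{|v|>t\}=1/t$ for $t\geq1$.

Condition on the event that exactly one such jump lies in $]0,\delta[$. This event has positive probability, and the position $\xi$ of the jump is uniform. Then

$$\mathbf m^{\mathrm T}\Pi(\delta)\,\mathbf n=\alpha_0+\alpha_1v ,$$

where $(\alpha_0,\alpha_1)$ is independent of $v$. The coefficient $\alpha_1$ is the product of the values at $\xi$ of two non-zero solutions of the equation without that jump. These solutions have finitely many zeros, so $\alpha_1\ne0$ almost surely.

Since $\alpha_1$ is continuous in $(\mathbf m,\mathbf n)$, compactness and Fatou's lemma give $b_0>0$ such that $\mathrm{Proba}\{|\alpha_1|>b_0\}\ge1/2$ for all unit vectors. Finally, at least one of the two numbers $\alpha_0\pm\alpha_1v$ has modulus at least $|\alpha_1v|$. The conditional probability that $|\alpha_0+\alpha_1v|>b_0t$ is therefore at least $1/(4t)$, which proves (22).
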